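\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{remark}[lemma]{Remark}}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\R}{{\bf R}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\sig}{\sigma}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ome}{\Omega}
\newcommand{\gra}{\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Proof}{\noindent\underline{Proof}\hskip 0.1in}
\title{SHARP SPECTRAL STABILITY OF THE\\ NEUMANN LAPLACIAN IN THE PLANE}
\author{Claude}
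\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Burenkov and Davies showed that cutting back a region by at most $\eps$,
within a H\"older class of exponent $\gam$, moves its Neumann eigenvalues by
$O(\eps^\gam)$. We prove that in the plane the H\"older exponent can be
replaced by any number less than the Minkowski codimension of the boundary,
which need only be continuous. For H\"older boundaries we prove that the
eigenvalues can decrease only by $O(\eps\log(1/\eps))$ if $\gam>1/3$ and by
$O(\eps^{3\gam})$ if $\gam<1/3$, and we give an asymptotic formula for their
increase. These rates are sharp. In three or more dimensions we show that the
exponent $\gam$ cannot be improved.
\par
keywords: Neumann Laplacian, spectral stability, continuous boundary,
Minkowski dimension, conformal mapping.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
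\section{Introduction}

For $i=1,2$ let $\Ome_i\subset\R^N$ be a bounded open set with continuous
boundary, meaning that it lies locally on one side of the graph of a
continuous function. Its Neumann Laplacian $H_i$ is the self-adjoint operator
in $L^2(\Ome_i)$ determined by the form
\[
Q_i(u,v)=\int_{\Ome_i}\gra u\cdot\gra v,\qquad u,v\in W^{1,2}(\Ome_i).
\]
For such sets $W^{1,2}$ is compactly embedded in $L^2$, and restrictions of
functions in $C^\infty(\R^N)$ are dense in $W^{1,2}$, \cite[Chapter V]{EE}.
We list the eigenvalues of $H_i$ with multiplicity as
$0=\lam_{0,i}\le\lam_{1,i}\le\dots$, write $Q_i(u)=Q_i(u,u)$, and put
$\partial_\eps\Ome=\{z\in\Ome:\dist(z,\partial\Ome)\le\eps\}$. Our problem is
to compare the two spectra when
\begin{equation}\label{incl}
\Ome_1\setminus\partial_\eps\Ome_1\subset\Ome_2\subset\Ome_1 .
\end{equation}

The main theorem of Burenkov and Davies \cite[Theorem 21]{BD} states that
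\begin{equation}\label{BD}
|\lam_{n,2}-\lam_{n,1}|\le c_n\eps^\gam
\end{equation}
for small $\eps$, provided both boundaries are described in the same charts by
functions with a common H\"older exponent $\gam$ and H\"older constant.
Burenkov and Lamberti \cite{BL2} removed the inclusion, treated operators of
higher order, and obtained the bound $c_n\omega(\eps)$ for a general modulus
of continuity $\omega$. As far as we know this is the best available estimate
for these classes, and for H\"older boundaries its rate is that of (\ref{BD}).
Under other hypotheses there are estimates by the measure of the symmetric
difference for Lipschitz sets \cite{BL1,BL3}, by a power of the Hausdorff
distance for Reifenberg flat sets \cite{LMS}, and by integrals of Riemann maps
for conformally regular planar sets \cite{BGU}. Kozlov and Thim \cite{KT}
obtained asymptotic formulae for Lipschitz and smoother boundaries.

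We show that for $N=2$ and $\gam<1$ much more than (\ref{BD}) is true. If
$\partial\Ome_1$ has H\"older exponent $\gam>1/3$, and $\partial\Ome_2$ is
merely continuous in the same charts, then
\[
-c_n\eps\log(1/\eps)\le\lam_{n,2}-\lam_{n,1}\le c_n|\Ome_1\setminus\Ome_2| .
\]
The right-hand inequality goes back to \cite[Theorem 13]{BD}; the left-hand
one is new. For $\gam<1/3$ the lower bound is $-c_n\eps^{3\gam}$. If
$\lam_{n,1}$ is simple, with normalized eigenfunction $u$, then for every
$\gam\in(0,1)$
\[
\lam_{n,2}=\lam_{n,1}\Big(1+\int_{\Ome_1\setminus\Ome_2}u^2\Big)
+O\big(\eps^{2\gam}+\eps\log(1/\eps)\big).
\]
Thus any change of order $\eps^\gam$ is caused by the loss of mass alone.
Finally, with no H\"older condition at all, (\ref{BD}) holds with $\gam$
replaced by any $\sig\in(0,1)$ for which $|\partial_t\Ome_1|=O(t^\sig)$. All
these statements are contained in Theorem~\ref{main}. For a piecewise smooth
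region with an exponentially thin cusp, for example, the rate
$1/\log(1/\eps)$ given by \cite{BL2} becomes $\eps\log^3(1/\eps)$.

The proofs in \cite{BD,BL2} push $\Ome_1$ into $\Ome_2$ by a diffeomorphism,
and pay for the distance through which points are moved. We instead pass to a
stream function and estimate its energy near the boundary. The use of
conjugate functions to prove qualitative stability of planar Neumann problems
is known, see Bucur and Varchon \cite{BV}. For Dirichlet conditions, the
derivation of rates from boundary decay is due to Davies \cite{Dav}; see also
Pang \cite{Pang}.

In the last section we show by examples that our rates are attained, and that
the restriction to the plane is necessary. For $N\ge3$ an eigenvalue can fall
by a multiple of $\eps^\gam$ even when $|\partial_t\Ome_1|=O(t)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay of the Dirichlet Integral near a Continuous Graph}

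In this section $c$ denotes various absolute constants. Let $\varphi:\R\to\R$
be bounded and continuous, and put
\[
G=\{x+iy:y>\varphi(x)\},\qquad \rho(z)=\dist(z,\R^2\setminus G),\qquad
G_t=\{0<\rho\le t\}.
\]
Let $\cD$ be the completion of $C_c^\infty(G)$ in the norm $\|\gra v\|_{L^2}$.
By (\ref{disc}) below, its elements are functions in $W^{1,2}_{\rm loc}(\R^2)$
which vanish outside $G$. Every compactly supported function in
$W^{1,2}(\R^2)$ which vanishes outside $G$ lies in $\cD$, as one sees by
translating it upwards and mollifying.

\begin{lemma}\label{hardy}
If $v\in\cD$ and $t>0$ then
$\|v\|_{L^2(G_t)}\le ct\,\|\gra v\|_{L^2(G_{2t})}$.
\end{lemma}

\Proof We may assume that $v\in C_c^\infty(G)$. Then $v$ vanishes at the
lowest point of every circle with centre $z\in\partial G$. Wirtinger's
inequality on these circles gives
\begin{equation}\label{disc}
\int_{B(z,r)}v^2\le4r^2\int_{B(z,r)}|\gra v|^2,\qquad r>0.
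\end{equation}
Take $r=2t$ and sum over a maximal $t$-separated subset of $\partial G$. The
discs cover $G_t$, lie in $\{\rho\le2t\}$ and have bounded overlap.
\medskip

Let $\Pi=\{\zeta=\xi+i\eta:\eta>0\}$. Since $G$ is a Jordan domain on the
sphere, there is a conformal map $f$ of $\Pi$ onto $G$ which extends to a
homeomorphism of the closures with $f(\infty)=\infty$,
\cite[Theorem 2.6]{Pom}. We put $R(\zeta)=\eta|f'(\zeta)|$. Koebe's theorem
\cite[Corollary 1.4]{Pom} states that
\begin{equation}\label{koebe}
R/2\le\rho\circ f\le2R .
\end{equation}
The next lemma combines two classical facts, whose proofs we include: the
positivity of $\re f'$ for regions of this kind (compare \cite{HS}), and
Kolmogorov's weak type inequality.

\begin{lemma}\label{density}
$1.$ One has $\re f'>0$ and $|f''|\le|f'|/\eta$ in $\Pi$.

$2.$ Let $0<s\le t$. If the rectangle $P=\{|\xi-\xi_0|<\ell,\ 0<\eta<\ell\}$
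contains a point at which $R\ge t$, then
\[
|\{\zeta\in P:R(\zeta)\le s\}|\le c\,\ell^2\,\frac st\log\frac{\rme t}s .
\]
\end{lemma}

\Proof 1. The harmonic function $\im f$ is bounded below, unbounded above, and
has bounded continuous boundary values on $\R$. By the Herglotz representation
$\im f-\alpha\eta$ is bounded for some $\alpha>0$. Hence $k=\im f^{-1}$
differs from $y/\alpha$ by a bounded function. For $\tau>0$ the function
$k(z+i\tau)-k(z)$ is therefore bounded and harmonic in $G$. It is positive on
$\partial G$, and hence in $G$. So $k_y\ge0$, and $k_y>0$ because $k_y$ is
harmonic and not identically zero. As $\re(f^{-1})'=k_y$, we obtain
$\re f'>0$. The second inequality is the Schwarz--Pick lemma for $f'$.

2. Put $p(\zeta)=\ell f'(\xi_0+\ell\zeta)$, so that
$\eta|p(\zeta)|=R(\xi_0+\ell\zeta)$, and let $|\xi|<1$, $0<\eta<1$.
Integrating $|p'/p|\le1/\eta$ from $\zeta$ to $\xi+2i$ and then to $2i$ gives
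$\eta|p(\zeta)|\le4|p(2i)|$. Thus $q=1/p$ satisfies $\re q>0$ and
$|q(2i)|\le4/t$.

For $\tau>0$ the harmonic function $\re\,(q/(q+\tau))$ lies between $0$ and
$\min\{1,|q|/\tau\}$, and is at least $1/2$ where $|q|\ge\tau$. Write its
value at $2i$ as a Poisson integral over the line at height $\eta$. The kernel
is at least $2/(5\pi)$ for $|\xi|<1$, so
\[
|\{\xi\in(-1,1):|q(\xi+i\eta)|\ge\tau\}|\le\frac{5\pi|q(2i)|}\tau
\le\frac{20\pi}{t\tau}.
\]
With $\tau=\eta/s$ this shows that the area in question is at most
$\ell^2\int_0^1\min\{2,20\pi s/(t\eta)\}\rmd\eta$, which proves the claim.

\begin{proposition}\label{decay}
If $v\in\cD$ is harmonic in $\{0<\rho<t\}$ and $0<\eps\le t$, then
\[
\int_{G_\eps}|\gra v|^2\le c\,\frac\eps t\log\frac{\rme t}\eps
\int_G|\gra v|^2 .
\]
\end{proposition}

\Proof 1. We may assume that $\eps\le t/100$. Let $F=f^{-1}(G_\eps)$. Let $K$
be the union of the closure of $\{\zeta\in\Pi:\rho(f(\zeta))\ge t\}$ and its
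reflection in $\R$, and put $r(\zeta)=\dist(\zeta,K)$. We claim that
\begin{equation}\label{dens}
|F\cap B(\zeta,r)|\le c\,r^2\,\frac\eps t\log\frac{\rme t}\eps,
\qquad \zeta\notin K,\quad r=r(\zeta).
\end{equation}

If $\im\zeta<-2r$ the intersection is empty. If $\im\zeta>2r$ then on the
closed disc $\eta$ varies by a factor at most $3$ and, by
Lemma~\ref{density}, $|f'|$ varies by a factor at most $\rme^2$. The closed
disc meets $K$, so (\ref{koebe}) gives $\rho\circ f\ge t/(12\rme^2)>\eps$ on
it, and the intersection is again empty. If $|\im\zeta|\le2r$, the rectangle
$P$ with $\xi_0=\re\zeta$ and $\ell=4r$ contains $\Pi\cap B(\zeta,r)$ and a
point at which $R\ge t/2$. Since $R\le2\eps$ on $F$, Lemma~\ref{density} gives
(\ref{dens}).

2. By conformal invariance $v\circ f$ is a limit in Dirichlet norm of
functions in $C_c^\infty(\Pi)$. Its odd extension $U$ is therefore harmonic
off $K$, by the reflection principle. For $\zeta'\in F$ we have
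\[
|\gra U(\zeta')|^2\le\frac4{\pi r(\zeta')^2}
\int_{B(\zeta',r(\zeta')/2)}|\gra U|^2 .
\]
Every $\zeta$ in this disc satisfies
$|\zeta-\zeta'|<r(\zeta)<\frac32r(\zeta')$. Hence by Fubini's theorem
\[
\int_{G_\eps}|\gra v|^2=\int_F|\gra U|^2\le\frac9\pi\int_{\R^2\setminus K}
\frac{|F\cap B(\zeta,r(\zeta))|}{r(\zeta)^2}\,|\gra U(\zeta)|^2
\rmd\xi\rmd\eta .
\]
It remains to use (\ref{dens}) and
$\int_{\R^2}|\gra U|^2=2\int_G|\gra v|^2$.

\begin{corollary}\label{sum}
Let $0<\eps\le T$ and $t_k=2^k\eps$. Suppose that $v\in\cD$ and
$\Delta v=\operatorname{div}Z+h$ in $G$, where $Z$ and $h$ are square
integrable and vanish outside $G_T$. Then
\[
\|\gra v\|_{L^2(G_\eps)}\le c\sum_{k\ge0,\ t_k<2T}
\Big(\frac{k+1}{2^k}\Big)^{1/2}
\big(\|Z\|_{L^2(G_{t_k})}+t_k\|h\|_{L^2(G)}\big).
\]
\end{corollary}

\Proof Let $Z_k,h_k$ be the restrictions of $Z,h$ to
$G_{t_k}\setminus G_{t_{k-1}}$, or to $G_\eps$ if $k=0$. By Lemma~\ref{hardy}
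and the Riesz theorem there is a unique $v_k\in\cD$ with
$\Delta v_k=\operatorname{div}Z_k+h_k$, and
$\|\gra v_k\|_{L^2}\le\|Z_k\|_{L^2}+ct_k\|h_k\|_{L^2}$. By uniqueness
$v=\sum v_k$. For $k\ge1$ we apply Proposition~\ref{decay} to $v_k$ with
$t=t_{k-1}$, and add the results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on Eigenfunctions and on Solutions of the Neumann Problem}

We use the classes of \cite{BD,BL2}, with the vertical axis reversed. An
{\it atlas} $\cA$ consists of a number $\delta\in(0,1)$ and finitely many open
rectangles $V\subset\R^2$, each with its own Cartesian coordinates in which
$V=I\times(a,b)$. We write $V_r=\{z\in V:\dist(z,\partial V)>r\}$ and assume
that $V_\delta\ne\emptyset$. An open set $\Ome$ belongs to $C(\cA)$ if it is
covered by the sets $V_\delta$ and, for each $V$, either $V\subset\Ome$ or
\[
\Ome\cap V=\{(x,y)\in V:y>\varphi(x)\},
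\]
where $\varphi:\bar I\to[a+\delta,b-\delta]$ is continuous. In the second case
we call $V$ a {\it boundary chart} of $\Ome$.

Fix $\cA$ and numbers $M>0$, $0\le\gam<1$, $0<\sig\le1$. Fix also a
non-decreasing function $\omega$ with $\omega(0+)=0$ and $\omega(t)\ge t$,
such that $\omega(t)\le Mt^\gam$ for $t\le1$. In this section and the next we
assume the following.

(H1) $\Ome_1\in C(\cA)$, and
$|\varphi(x)-\varphi(x')|\le\omega(|x-x'|)$ in each of its boundary charts.

(H2) $|\partial_t\Ome_1|\le Mt^\sig$ for $0<t\le1$.

(H3) $\Ome_2\in C(\cA)$, and (\ref{incl}) holds.

\noindent
With $\gam=0$, (H1) admits every continuous boundary. If $\gam>0$ then (H1)
implies (H2) with $\sig=\gam$ and a larger $M$, by (\ref{vert}) below. We put
$S=\Ome_1\setminus\Ome_2$, $\beta=2\gam+\sig$ and
\begin{equation}\label{E}
E(\eps)=\begin{cases}
\eps\log(1/\eps)&\text{if }\beta>1,\\
\eps\log^3(1/\eps)&\text{if }\beta=1,\\
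\eps^\beta&\text{if }\beta<1.
\end{cases}
\end{equation}
All statements are made for sufficiently small $\eps$. Unless we say
otherwise, the threshold for $\eps$ and the constants $c$ depend only on
$\cA,\omega,M,\gam,\sig$ and the index $n$.

Let $V$ be a boundary chart of $\Ome_1$; it is then also one of $\Ome_2$. We
extend the function $\varphi$ of $\Ome_1$ to $\R$ by constants and define
$G,\rho$ as in Section 2. If $d(z)=\dist(z,\R^2\setminus\Ome_1)$ then
\begin{equation}\label{vert}
\min\{\rho,\delta/4\}=\min\{d,\delta/4\}\ \text{ on }V_{\delta/4},\qquad
y-\varphi(x)\le2\omega(\rho)\ \text{ on }G.
\end{equation}
The second relation follows by comparing $(x,y)$ with a nearest point of
$\partial G$.

\begin{lemma}\label{mass}
For all $v\in W^{1,2}(\Ome_1)$ one has
$\int_Sv^2\le c\,\omega(\eps)\|v\|^2_{W^{1,2}(\Ome_1)}$.
\end{lemma}

\Proof The sets $V_\delta$ of the boundary charts cover $S$, and by
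(\ref{vert}) the vertical sections of $S\cap V_\delta$ have length at most
$2\omega(\eps)$. The vertical sections of $\Ome_1\cap V$ have length at least
$\delta$, so on almost all of them $\sup v^2\le c\int(v^2+v_y^2)\rmd y$. Now
integrate in $x$.
\medskip

The heat kernel bounds used in \cite{BD} can fail for continuous boundaries,
so we bound the eigenfunctions by a barrier argument.

\begin{lemma}\label{bounded}
For $i=1,2$ one has $\lam_{n,i}\le c$, and
$\|u\|_{L^\infty(\Ome_i)}\le c\|u\|_{L^2(\Ome_i)}$ for every $u$ in the span
of the first $n+1$ eigenfunctions of $H_i$.
\end{lemma}

\Proof 1. Since (H3) allows $\Ome_2=\Ome_1$, we need only treat $i=2$. The set
$\Ome_2$ contains a square of side $\delta$, whose Dirichlet eigenvalues give
a bound $\lam_{n,2}\le\Lambda$. It suffices to consider a single normalized
eigenfunction $u$, with eigenvalue $\lam\le\Lambda$. Fix $h>0$ with
$5h\sqrt\Lambda\le1$ and $10h\le\delta$, and then $r\in(0,h]$ with
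$\omega(r)\le h$. Assume that $2\omega(\eps)\le h$ and $\eps\le r/4$. If
$d(z)\ge r/2$ then $B(z,r/4)\subset\Ome_2$, and $|u(z)|\le c$ by interior
regularity. It remains to bound $u$ on $\Ome_2\cap B(z_0,r/2)$ for
$z_0\in\partial\Ome_1$.

2. Choose a boundary chart with $z_0\in\overline{V_\delta}$ and translate the
coordinates so that $z_0=(0,h)$. By (H1) and (\ref{vert}), the function
$\varphi_2$ describing $\Ome_2$ satisfies $0\le\varphi_2(x)\le3h$ for $|x|<r$.
By Fubini's theorem there are $x_-\in(-r,-r/2)$, $x_+\in(r/2,r)$ and
$y_1\in(4h,5h)$ such that the integrals of $u^2+|\gra u|^2$ along the segments
$\{x_\pm\}\times(\varphi_2(x_\pm),5h)$ and $(-r,r)\times\{y_1\}$ are at most
$c$. These segments have length at least $2r$, so $|u|\le c_0$ on them for a
constant $c_0$ of the permitted kind. Put
\[
D=\{x_-<x<x_+,\ \varphi_2(x)<y<y_1\},\qquad p(y)=2c_0\cos(\sqrt\lam\,y).
\]
On $[0,5h]$ we have $p\ge c_0$ and $p'\le0$.

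3. Let $v=(u-p)_+$ in $D$ and $v=0$ in the rest of $\Ome_2$. Since $u$ is
smooth in $\Ome_2$ and $u\le p$ on $\Ome_2\cap\partial D$, we have
$v\in W^{1,2}(\Ome_2)$. For almost every $x\in(x_-,x_+)$
\[
\int_{\varphi_2}^{y_1}p'v_y\rmd y
=-p'(\varphi_2)\,v(x,\varphi_2)+\lam\int_{\varphi_2}^{y_1}pv\rmd y
\ge\lam\int_{\varphi_2}^{y_1}pv\rmd y .
\]
Since $Q_2(u,v)=\lam\int uv$ and $v(x,y_1)=0$, it follows that
\[
\int_D|\gra v|^2=Q_2(u,v)-\int_Dp'v_y\le\lam\int_Dv^2
\le\frac{\lam(5h)^2}2\int_Dv_y^2\le\frac12\int_D|\gra v|^2 .
\]
Hence $v=0$, so $u\le2c_0$ in $D\supset\Ome_2\cap B(z_0,r/2)$. The same
argument applies to $-u$.
\medskip

We next show that a solution of the Neumann problem in $\Ome_1$ whose source
lies in $\Ome_2$ nearly solves the Neumann problem in $\Ome_2$.

\begin{proposition}\label{flux}
Let $g\in L^\infty(\Ome_1)$ vanish on $S$, and let $w\in W^{1,2}(\Ome_1)$
satisfy $Q_1(w,v)=\int gv$ for all $v\in W^{1,2}(\Ome_1)$. If
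$\|g\|_{L^\infty}+\|\gra w\|_{L^2}\le1$, then
\begin{equation}\label{f1}
\int_S|\gra w|^2\le cE(\eps)
\end{equation}
and, for all $v\in W^{1,2}(\Ome_2)$,
\begin{equation}\label{f2}
\Big|Q_2(w,v)-\int_{\Ome_2}gv\Big|\le cE(\eps)^{1/2}\|v\|_{W^{1,2}(\Ome_2)} .
\end{equation}
\end{proposition}

\Proof 1. Extend $g$ and the vector field $\gra w$ by zero outside $\Ome_1$.
The divergence of the extended field is $-g$ in the sense of distributions on
$\R^2$. In a boundary chart $V=I\times(a,b)$ of $\Ome_1$ put
\[
m(x,y)=\int_a^yg(x,t)\rmd t .
\]
Since $\Ome_2\cap V$ is the set above a graph, $m=0$ on $V\setminus\Ome_2$. By
(\ref{vert}), $|m|\le2\omega(\rho)$ on $V\cap G$. The field $\gra w+(0,m)$ is
divergence free in the rectangle $V$, so
\begin{equation}\label{stream}
\gra w+(0,m)=\gra^\perp\psi=(-\psi_y,\psi_x)
\end{equation}
for some $\psi\in W^{1,2}(V)$. The field vanishes on the connected set
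$\{y<\varphi(x)\}\cap V$, and we normalize $\psi$ to vanish there. Integration
in $y$ then gives $\|\psi\|_{W^{1,2}(V)}\le c$. Taking the curl of
(\ref{stream}) gives $\Delta\psi=m_x$ in $V\cap G$.

2. Let $\chi\in C_c^\infty(V_{\delta/4})$ equal $1$ on $V_{\delta/2}$. Then
$\Psi=\chi\psi$ lies in $\cD$, and $\Delta\Psi=\operatorname{div}Z+h$ in $G$,
where
\[
Z=(\chi m,0),\qquad h=2\gra\chi\cdot\gra\psi+\psi\Delta\chi-m\chi_x .
\]
Clearly $\|h\|_{L^2}\le c$. For $t<\delta/4$ we have
\[
\|Z\|^2_{L^2(G_t)}\le c\,\omega(t)^2|\partial_t\Ome_1|\le ct^\beta ,
\]
and the bound $ct^\beta$ is trivial for larger $t$. Apply Corollary~\ref{sum}
with $T=\operatorname{diam}V$ and with $4\eps$ in place of $\eps$. This gives
\[
\|\gra\Psi\|_{L^2(G_{4\eps})}\le c\sum_{k\ge0,\ 2^k\eps<T}
\Big(\frac{k+1}{2^k}\Big)^{1/2}(2^k\eps)^{\min\{\beta,2\}/2}.
\]
The sum is comparable to its first term if $\beta<1$, to its last term if
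$\beta>1$, and to $\eps^{1/2}\log^{3/2}(1/\eps)$ if $\beta=1$. Hence
\begin{equation}\label{collar}
\int_{G_{4\eps}}|\gra\Psi|^2\le cE(\eps).
\end{equation}
On $S\cap V_\delta\subset G_\eps$ we have $m=0$ and $|\gra w|=|\gra\Psi|$.
Summing over the boundary charts proves (\ref{f1}).

3. Put $\kappa=\min\{1,(2-\rho/\eps)_+\}$. By (\ref{collar}) and
Lemma~\ref{hardy}, $\|\gra(\kappa\Psi)\|_{L^2}^2\le cE(\eps)$. Let
$v\in C_c^\infty(V_{\delta/2})$. The function $(1-\kappa)\Psi$ vanishes on
$V_{\delta/2}\setminus\Ome_2$, so its gradient vanishes almost everywhere
there, and
\[
\int_{\Ome_2}\gra^\perp((1-\kappa)\Psi)\cdot\gra v
=\int_{\R^2}\gra^\perp((1-\kappa)\Psi)\cdot\gra v=0 .
\]
Also $\int_{\Ome_2}gv=-\int_{\Ome_2}mv_y$, because $g=m_y$ in $V$ and both $g$
and $m$ vanish outside $\Ome_2$. Therefore
\[
Q_2(w,v)-\int_{\Ome_2}gv=\int_{\Ome_2}\gra^\perp\Psi\cdot\gra v
=\int_{\Ome_2}\gra^\perp(\kappa\Psi)\cdot\gra v ,
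\]
which proves (\ref{f2}) for such $v$.

4. If $V\subset\Ome_1$ then $V_{\delta/2}\subset\Ome_2$, and the left side of
(\ref{f2}) vanishes for $v\in C_c^\infty(V_{\delta/2})$. Choose functions
$\theta_V\in C_c^\infty(V_{\delta/2})$, depending only on $\cA$, whose sum is
$1$ on the union of the sets $V_\delta$. Writing $v=\sum\theta_Vv$ gives
(\ref{f2}) for $v\in C^\infty(\R^2)$, and the general case follows by density.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbations of a Planar Domain}

We compare both spectra with that of an intermediate problem, which has the
energy of $\Ome_1$ and the mass of $\Ome_2$. Put
\[
\nu_n=\inf_L\ \sup_{0\ne w\in L}\ \frac{Q_1(w)}{\int_{\Ome_2}w^2},
\]
where $L$ runs over the $(n+1)$-dimensional subspaces of $W^{1,2}(\Ome_1)$,
and the quotient is $+\infty$ if its denominator vanishes. The min-max
principle shows that $\lam_{n,1}\le\nu_n$ and $\lam_{n,2}\le\nu_n$.

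\begin{theorem}\label{inter}
Under the hypotheses {\rm(H1)--(H3)} one has
$\nu_n-cE(\eps)\le\lam_{n,2}\le\nu_n$.
\end{theorem}

\Proof Let $(\cdot,\cdot)$ be the inner product of $L^2(\Ome_2)$, and put
$a_i(u,v)=Q_i(u,v)+(u,v)$ and $a_i(u)=a_i(u,u)$. By Lemma~\ref{mass}, $a_1$ is
an equivalent inner product on $W^{1,2}(\Ome_1)$. Let $f$ lie in the span of
the first $n+1$ eigenfunctions of $H_2$, with $(f,f)=1$. Put $u=(H_2+1)^{-1}f$
and define $w\in W^{1,2}(\Ome_1)$ by
\[
a_1(w,v)=(f,v),\qquad v\in W^{1,2}(\Ome_1).
\]
The choices $v=(\pm w-\|f\|_{L^\infty})_+$ give $a_1(v)\le0$, so
$|w|\le\|f\|_{L^\infty}\le c$ by Lemma~\ref{bounded}. Also $a_1(w)\le1$. After
division by a constant, Proposition~\ref{flux} therefore applies to $w$, with
$g=f-w$ on $\Ome_2$ and $g=0$ on $S$.

For $v\in W^{1,2}(\Ome_2)$ we have $a_2(w-u,v)=Q_2(w,v)-(g,v)$, so (\ref{f2})
gives $a_2(w-u)\le cE(\eps)$. On the other hand $a_2(u,w)=(f,w)=a_1(w)$, whence
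\[
a_2(w-u)=(f,u)-a_1(w)-\int_S|\gra w|^2 .
\]
Using (\ref{f1}) we conclude that
\[
a_1(w)\ge(f,u)-cE(\eps)\ge t,\qquad t=(1+\lam_{n,2})^{-1}-cE(\eps).
\]
Since $\lam_{n,2}\le c$, the number $t$ is bounded away from zero for small
$\eps$. Thus the linear map $f\mapsto w$ is injective. Moreover
$a_1(w)^2=(f,w)^2\le(w,w)$, so $a_1(w)/(w,w)\le1/a_1(w)\le1/t$. Taking the
range of this map as $L$ yields $1+\nu_n\le1/t\le1+\lam_{n,2}+cE(\eps)$.
\medskip

Suppose that $\lam=\lam_{n,1}=\dots=\lam_{n+m-1,1}>0$ is an eigenvalue of
$H_1$ of multiplicity $m$, with eigenspace $L_\lam$. We denote by
$\mu_0\le\dots\le\mu_{m-1}$ the eigenvalues of the matrix
$\big(\int_Su_ju_k\big)$, where $\{u_j\}$ is an orthonormal basis of $L_\lam$.

\begin{lemma}\label{nu}
$1.$ For every $n$ one has $\nu_n\le\lam_{n,1}+c|S|$.

$2.$ With $\lam$ as above and $0\le k<m$, one has
$|\nu_{n+k}-\lam(1+\mu_k)|\le c\,\omega(\eps)|S|$. Here $c$ and the threshold
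for $\eps$ may also depend on $\Ome_1$.
\end{lemma}

\Proof Norms without subscripts are those of $L^2(\Ome_1)$.

1. As in \cite[Theorem 13]{BD}, let $L$ be the span of the first $n+1$
eigenfunctions of $H_1$. Lemma~\ref{bounded} gives
$\int_{\Ome_2}w^2\ge(1-c|S|)\|w\|^2$ on $L$, and the claim follows.

2. The number of $j$ with $\nu_j<s$ is the largest dimension of a subspace on
which $q_s(w)=Q_1(w)-s\int_{\Ome_2}w^2$ is negative definite. Fix a compact
interval $J\subset(0,\infty)$ which has $\lam$ in its interior and contains no
other eigenvalue of $H_1$. Fix $\tau>0$ such that
$\tau(1+\lam_{j,1})<|\lam_{j,1}-s|$ whenever $s\in J$ and
$\lam_{j,1}\ne\lam$. If $u\in L_\lam$ and $v\perp L_\lam$ then
\[
q_s(u+v)=(\lam-s)\|u\|^2+s\int_Su^2+Q_1(v)-s\|v\|^2+s\int_S(2uv+v^2).
\]
By Lemmas~\ref{mass} and~\ref{bounded} and the Cauchy--Schwarz inequality, for
$s\in J$ and small $\eps$ the last term has modulus at most
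$\eta\|u\|^2+\tau\|v\|^2_{W^{1,2}(\Ome_1)}$, where $\eta=c\,\omega(\eps)|S|$.

Thus $q_s$ lies between two forms, each of which is a direct sum of a form on
$L_\lam^\perp$ and a form on $L_\lam$. By the choice of $\tau$, the former has
exactly $n$ negative squares. The latter has the eigenvalues
$\lam-s(1-\mu_k)\pm\eta$. Hence, for $s\in J$, we have $\nu_{n+k}<s$ if
$s(1-\mu_k)>\lam+\eta$, and $\nu_{n+k}\ge s$ if $s(1-\mu_k)\le\lam-\eta$. It
follows that $|\nu_{n+k}(1-\mu_k)-\lam|\le\eta$. Finally $0\le\mu_k\le c|S|$
and $\mu_k\le c\,\omega(\eps)$, by the same two lemmas, so
$(1-\mu_k)^{-1}=1+\mu_k+O(\omega(\eps)|S|)$.
\medskip

We can now state our main result.

\begin{theorem}\label{main}
Let $\cA,\omega,M,\gam,\sig$ be as in Section $3$, and let $E(\eps)$ be given
by $(\ref{E})$ with $\beta=2\gam+\sig$.

$1.$ For every $n\ge1$ there exist $b_n,\eps_n>0$, depending only on $n$ and
these data, such that
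\begin{equation}\label{m1}
-b_nE(\eps)\le\lam_{n,2}-\lam_{n,1}\le b_n|\Ome_1\setminus\Ome_2|
\end{equation}
whenever $0<\eps\le\eps_n$ and $\Ome_1,\Ome_2\subset\R^2$ satisfy
{\rm(H1)--(H3)}.

$2.$ Let $\Ome_1$ satisfy {\rm(H1)} and {\rm(H2)}, and let
$\lam=\lam_{n,1}=\dots=\lam_{n+m-1,1}>0$ have multiplicity $m$. There exist
$b_n',\eps_n'>0$, depending also on $\Ome_1$, such that
\begin{equation}\label{m2}
|\lam_{n+k,2}-\lam(1+\mu_k)|\le
b_n'\big(\omega(\eps)|\Ome_1\setminus\Ome_2|+E(\eps)\big),\qquad0\le k<m,
\end{equation}
whenever $0<\eps\le\eps_n'$ and $\Ome_2$ satisfies {\rm(H3)}.
\end{theorem}

\Proof Theorem~\ref{inter} and the first part of Lemma~\ref{nu} give
\[
\lam_{n,1}-cE(\eps)\le\nu_n-cE(\eps)\le\lam_{n,2}\le\nu_n\le\lam_{n,1}+c|S| .
\]
This is (\ref{m1}). Inequality (\ref{m2}) follows from Theorem~\ref{inter},
with index $n+k$, and the second part of Lemma~\ref{nu}.
\medskip

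If $\gam>0$, the right side of (\ref{m2}) is
$O(\eps^{\gam+\sig}+\eps\log(1/\eps))$. The choice $\sig=\gam$ gives the
statements about H\"older boundaries made in the introduction.

\begin{corollary}\label{two}
Let $n\ge1$ and let $\eps$ be sufficiently small.

$1.$ Assume {\rm(H1)--(H3)}. Then $|\lam_{n,2}-\lam_{n,1}|\le c\eps^\sig$ if
$\sig<1$, and $|\lam_{n,2}-\lam_{n,1}|\le cE(\eps)$ if $\sig=1$.

$2.$ Suppose instead that both $\Ome_1$ and $\Ome_2$ satisfy {\rm(H1)} and
{\rm(H2)}, and that $\Ome_1\setminus\Ome_2\subset\partial_\eps\Ome_1$ and
$\Ome_2\setminus\Ome_1\subset\partial_\eps\Ome_2$. Then
\[
|\lam_{n,2}-\lam_{n,1}|\le
c\big(|\Ome_1\setminus\Ome_2|+|\Ome_2\setminus\Ome_1|+E(\eps)\big).
\]
\end{corollary}

\Proof 1. We have $|S|\le M\eps^\sig$, and $E(\eps)\le c\eps^\sig$ if
$\sig<1$.

2. The set $\Ome_1\cap\Ome_2$ lies in $C(\cA)$. Compare it with each $\Ome_i$
by means of (\ref{m1}).

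%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the Estimates}

Here $0<\gam<1$, and $c,c'$ are positive constants independent of $\eps$. In
the first example $\Ome_1$ is fixed. In the others it depends on $\eps$, while
the atlas and the constants in (H1) and (H2) do not. There we modify a box only
near a compact subset of the interior of one face, and we use an atlas in which
only one chart meets the modification.

\begin{example}
The logarithm is necessary. Let $\Ome_1$ be a Jordan region, symmetric about
the $y$-axis, which coincides with $\{y>-|x|^\gam\}$ near $0$ and has smooth
boundary elsewhere. Then (H2) holds with $\sig=1$. Put
$\Ome_2=\Ome_1\setminus\partial_\eps\Ome_1$. Its boundary is locally the graph
of $\max_{|t|\le\eps}(\varphi(x+t)+\sqrt{\eps^2-t^2})$, so (H3) holds once the
rectangles and $\delta$ have been slightly reduced. We claim that for some $n$
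\begin{equation}\label{log}
\lam_{n,2}\le\lam_{n,1}-c'\eps\log(1/\eps).
\end{equation}

Let $u$ be a normalized minimizer of the Rayleigh quotient of $\Ome_1$ among
functions odd in $x$, and let $\lam$ be its eigenvalue. We may take $u\ge0$
for $x>0$. Let $f$ map the unit disc conformally onto $\Ome_1$, with $f(1)=0$
and with $(-1,1)$ mapped into the axis of symmetry. The map $z\mapsto\sqrt{-iz}$
takes $\Ome_1$ onto a Jordan region of class $C^{1,\alpha}$ for some
$\alpha>0$. Conformal maps of the disc onto such regions are $C^1$ up to the
boundary \cite[Theorem 3.6]{Pom}, so $|f'(\zeta)|\le c|1-\zeta|$. Hence
$d(f(\zeta))\le c(1-|\zeta|)|1-\zeta|$, and the part of $f^{-1}(S)$ in any
fixed neighbourhood of $1$ has area at least $c'\eps\log(1/\eps)$.

The function $U=u\circ f$ solves the Neumann problem $-\Delta U=\lam|f'|^2U$
in the disc. The right side is bounded, so $U$ is $C^1$ on the closed disc.
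Extend $U$ across the circle by inversion. On one side of the real axis near
$1$ it is then positive and superharmonic, and it vanishes on that axis. By
Hopf's lemma $\gra U(1)\ne0$. Therefore
$\int_S|\gra u|^2\ge c'\eps\log(1/\eps)$, whereas $\int_Su^2\le c\eps$.

Let $n$ be the least index with $\lam_{n,1}=\lam$. The eigenfunctions of lower
index are even in $x$, so they are orthogonal to $u$ both in $L^2(\Ome_2)$ and
for $Q_2$. On their span the Rayleigh quotient of $\Ome_2$ is at most
$\lam_{n-1,1}+c\eps$. The min-max principle now gives (\ref{log}).
\end{example}

\begin{example}\label{comb}
The exponents $\sig$ in Corollary~\ref{two} and $3\gam$ in the lower bound are
best possible. Let $B=(0,\pi)\times(0,1)$, whose first eigenvalues are
$0,1,4$. Let $h=\eps^\gam$ and $T=\{(X,Y):|X|<1+Y,\ Y\le0\}$. At each point
$x_j\in4\eps{\bf Z}\cap[\frac12,1]$ attach to $B$ the tooth
\[
\{(x,y):(X,Y)\in T\},\qquad X=(x-x_j)/\eps,\quad Y=y/h .
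\]
The resulting region $\Ome_1$ satisfies (H1) and (H2) with $\sig=\gam$. The
teeth lie in $\partial_\eps\Ome_1$, and their total area is comparable to $h$.

1. Choose $k(x)$ constant on the base of each tooth, with $|k'|\le c$ and
$|k(x)-\cos x|\le c\eps$. Let $w$ equal $k(x)$ for $y\le0$ and $\cos x$ for
$y\ge\eps$, and be affine in $y$ in between. On $\Ome_1$ we have
$Q_1(w)=\pi/2+O(\eps)$, $\int w^2\ge\pi/2+c'h$ and $\int w=O(h)$. Hence
$\lam_{1,1}\le1-c'h$. For $\Ome_2=B$ this gives
$\lam_{1,2}-\lam_{1,1}\ge c'\eps^\sig$.

2. Now let $\gam<1/3$, so that $\eps=o(h^3)$. Let $u$ be a normalized
eigenfunction for $\lam_{1,1}$, and put $u_0=\sqrt{2/\pi}\cos x$. By
Corollary~\ref{two}, $\lam_{1,1}\to1$ and $\lam_{2,1}\to4$. On $\Ome_1$ we
have $\int u_0\to0$, $\int u_0^2\to1$ and $Q_1(u_0)\to1$. Expanding $u_0$ in
eigenfunctions shows that $\|u-u_0\|_{W^{1,2}(\Ome_1)}\to0$ for the right
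choice of the sign of $u$. By Lemma~\ref{mass}, the $L^2$ norm of $u-u_0$ over
the teeth is $o(h^{1/2})$.

The slit $\{X=\frac12\}$ divides $T$ into a left part $T_1$ and a right part
$T_2$. Let $l_i(Y)$ be the width of $T_i$ at height $Y$, and $A_i(Y)$ its area
below that height. Given $b\in C_c^\infty(-\frac12,0)$, let $\Phi$ be the
Lipschitz function on $T$ which equals $b(Y)$ on the slit, vanishes on
$\partial T$, and is affine in $X$ on each $T_i$. Then $\Phi_X=b/l_1$ on $T_1$
and $\Phi_X=-b/l_2$ on $T_2$. Define $W$ on each $T_i$, as a function of $Y$
alone, by $W_Y=\Phi_X$ and $W(0)=0$. Integration by parts gives
\[
\int_TW=-\int b\,(A_1/l_1-A_2/l_2)\rmd Y .
\]
The bracket tends to $\frac14$ as $Y\downarrow-\frac12$, so we can fix $b$
with $\int_TW>0$.

Put $v=h^2W(X,Y)$ and $\phi=\eps h\,\Phi(X,Y)$ in each tooth, and $v=\phi=0$
in $B$. Off the slits $\gra v=(0,\phi_x)$, and $\phi\in W_0^{1,2}(\Ome_1)$.
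Integrating over $\Ome_1$ with the slits removed, we find
\[
\int\gra u\cdot\gra v=\int u_y\phi_x=\int u_x\phi_y=O(\eps),\qquad
\int uv=\int u_0v+o(h^3)\ge c'h^3 ,
\]
while $\int|\gra v|^2$ and $\int v$ are $O(h^3)$. For a small fixed $\tau>0$
the function $w=u+\tau v$ therefore satisfies
\[
\int|\gra w|^2-\lam_{1,1}\int w^2\le-c'h^3,\qquad\int w=O(h^3).
\]
Define $\Ome_2$ by replacing the lower boundary function $\varphi$ of $\Ome_1$
with $\max\{\varphi(x),-\ell\min_j|x-x_j-\eps/2|\}$. This removes the slits and
a set whose area tends to $0$ as $\ell\to\infty$. So (H3) holds and
$w\in W^{1,2}(\Ome_2)$. For large $\ell$, the min-max principle applied to the
span of $1$ and $w$ gives $\lam_{1,2}\le\lam_{1,1}-c'\eps^{3\gam}$.
\end{example}

\begin{example}
Let $N\ge3$. We construct regions in a fixed H\"older class of exponent $\gam$
such that $\Ome_1\setminus\partial_{5\eps}\Ome_1\subset\Ome_2\subset\Ome_1$
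and $|\partial_t\Ome_1|\le ct$ for all $t$, but
\begin{equation}\label{high}
\lam_{1,2}\le\lam_{1,1}-c'\eps^\gam .
\end{equation}
Let $B=(0,\pi)\times(0,1)^{N-1}$, $x=(\bar x,x_N)$, $J=[\frac14,\frac34]$ and
$h=\eps^\gam$. Put
\[
P=(h{\bf Z}\cap J)\times(4\eps{\bf Z}\cap J),\qquad
\Sigma_1=P\times J^{N-3},\qquad\Sigma_2=(h{\bf Z}\cap J)\times J^{N-2},
\]
\[
\Ome_i=\{x\in B:x_N>h\,(1-\dist(\bar x,\Sigma_i)/\eps)_+\}.
\]
Thus $\Ome_1$ is the box with rows of posts removed, and in $\Ome_2$ each row
has become a wall. Both boundary functions have H\"older constant at most $1$.
Every point of $\Ome_1\setminus\Ome_2$ lies within horizontal distance $5\eps$
of a post.

1. There are $O(1/(\eps h))$ posts. Each is convex and lies in a box with sides
$2\eps,2\eps,1,\dots,1,h$, so for $t\le\eps$ it contributes $O(t\eps h)$ to
$|\partial_t\Ome_1|$. For $t\ge\eps$ the $t$-neighbourhoods of the posts lie in
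$\{\dist(x_1,h{\bf Z})\le2t,\ x_N\le h+t\}$, which meets $B$ in measure $O(t)$.
Hence $|\partial_t\Ome_1|\le ct$.

2. We show that $\lam_{1,1}=1+O(\eps)$. Let $\chi\in C_c^\infty(B(0,2))$ equal
$1$ on the unit disc of $\R^2$, and put
\[
\Phi(x_1,x_2)=x_2-\sum_{p\in P}(x_2-p_2)\,\chi\big(((x_1,x_2)-p)/\eps\big).
\]
Let $W=(\Phi_{x_2},-\Phi_{x_1},0,\dots,0)$ for $x_N<h$, and $W=e_1$ for
$x_N>h$. This field is uniformly bounded and divergence free. It vanishes in
the posts and equals $e_1$ outside a set of measure $O(\eps)$. The field
$W\sin x_1$ is tangent to $\partial B$, so
$\int_{\Ome_1}\operatorname{div}(vW\sin x_1)=0$ for smooth $v$. With
$u=\cos x_1$ it follows that, for all $v\in W^{1,2}(\Ome_1)$,
\[
r(v):=Q_1(u,v)-\int_{\Ome_1}uv
=\int_{\Ome_1}(W-e_1)\cdot\gra(v\sin x_1).
\]
Hence $|r(v)|\le c\eps^{1/2}\|v\|_{W^{1,2}(\Ome_1)}$ and $|r(u)|\le c\eps$. In
terms of the coefficients $\alpha_k$ of $u$ in the eigenbasis of $H_1$, these
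bounds read
\[
\sum_k\alpha_k^2\frac{(\lam_{k,1}-1)^2}{1+\lam_{k,1}}\le c\eps,\qquad
\Big|\sum_k\alpha_k^2(\lam_{k,1}-1)\Big|\le c\eps .
\]
By (\ref{BD}), applied to $B$ and $\Ome_1$, we have $\lam_{2,1}\to4$. The
first bound then gives $\sum_{k\ne1}\alpha_k^2(1+\lam_{k,1})\le c\eps$. Hence
$\alpha_1^2\ge c'$, and the second bound gives $|\lam_{1,1}-1|\le c\eps$.

3. Let $\theta\ge0$ be smooth, not identically zero, and supported in the
interior of $J^{N-1}$. With $\{\cdot\}$ denoting the fractional part, put
\[
v(x)=h\,\theta(\bar x)\,\{x_1/h\}\,(1-x_N/h)_+ .
\]
The jumps of $v$ lie in the walls, so $v\in W^{1,2}(\Ome_2)$. Since
$|B\setminus\Ome_2|=O(\eps)$,
\[
Q_2(u,v)=-\frac h2\int\theta\sin x_1\rmd\bar x+O(h^2+\eps),\qquad Q_2(v)=O(h).
\]
On $\Ome_2$ the quantities $Q_2(u)-\int u^2$, $\int uv$, $\int u$ and $\int v$
are all $O(h^2+\eps)$. For a small fixed $\tau>0$, the min-max principle
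applied to the span of $1$ and $u+\tau v$ gives $\lam_{1,2}\le1-c'h$. Together
with Step 2 this proves (\ref{high}).
\end{example}

\begin{remark}
For the planar H\"older class, where $\sig=\gam$, the examples show that the
lower bound in (\ref{m1}) has the exact order for every $\gam\ne1/3$. We do not
know the correct power of the logarithm when $\gam=1/3$. The set $\Ome_2$ in
the second part of Example~\ref{comb} has a large H\"older constant, and we do
not know whether $3\gam$ remains optimal if (H1) is imposed on $\Ome_2$ too.
\end{remark}

\end{document}
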